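\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Delay in a Half-loaded GI/GI/2 Queue]{A Short Proof of the Tail
Asymptotics for Delay in a Half-loaded GI/GI/2 Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet and Murthy determined, up to constant factors, the tail of the
steady-state waiting time in a two-server queue with regularly varying
job sizes and traffic intensity one. We give a short proof of their
theorem which treats finite and infinite variance together. For the
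upper bound, we apply one bounded function to the two workloads and use
the stationarity of the sum and of the product of its two values. This
yields two inequalities between tail probabilities at levels $b$ and
$4b$, and an induction finishes the proof. Neither regeneration nor
large deviations estimates for random walks are needed.
\end{abstract}

\maketitle

\section{Introduction}

In a multiserver queue with heavy-tailed job sizes, the likelihood of a
long delay depends on how many servers must be blocked before the others
are overloaded. That number is determined by the traffic intensity
$\rho$, the mean job size divided by the mean interarrival time. Whitt
\cite{Whitt} conjectured the resulting tail behaviour, and Foss and
Korshunov \cite{FK06,FK12} established it for non-integer $\rho$.
Parallel results for moments can be found in \cite{SS,SV}.

Consider two servers, write $\bar B$ for the tail of the job size
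distribution, and suppose that $\bar B$ is regularly varying with index
$-\alpha<-1$. By \cite{FK06}, the steady-state probability of waiting
longer than $b$ has order $b^2\bar B^2(b)$ when $\rho<1$, and order
$b\bar B(b)$ when $1<\rho<2$. At $\rho=1$, blocking one server leaves the
other critically loaded. Blanchet and Murthy \cite{BM} showed that the
order is then
\[
  b^2\bar B(b^2)+b^2\bar B^2(b)\quad\text{for }\alpha>2,
  \qquad\qquad
  b^\alpha\bar B(b^\alpha)\quad\text{for }1<\alpha<2,
\]
the latter for asymptotically Pareto job sizes. The purpose of this note
is to give a simpler proof of their theorem.

The difficult half is the upper bound. In \cite{BM} it is obtained by
cutting a regenerative cycle at several stopping times. The pieces are
controlled by bounds on return times and overshoots, a Lyapunov bound on
hitting probabilities, and uniform large deviations theorems for maxima
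of random walks, one for each range of $\alpha$. A second proof, inspired
by the methods of \cite{FK06,FK12}, is in Murthy's thesis \cite{Murthy}.
We know that proof only through its description in \cite{BM}, and we are
not aware of any other.

Our proof of the upper bound looks at a single step of the stationary
queue. The only estimate needed for that step is a first-order Taylor
inequality. The regenerative argument in \cite{BM} is written out for
interarrival times of unbounded support, a condition which its authors
note can be relaxed; it plays no role here.

The general devices we use are old. Equating the stationary means of a
test function before and after one step goes back at least to Kiefer and
Wolfowitz \cite{KW56} and Kingman \cite{Kingman}; see Daley \cite{Daley}
for quadratic functions of multiserver workloads. Absorbing a small
multiple of the tail at a lower level is the idea behind the
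good-$\lambda$ inequalities of Burkholder and Gundy \cite{BG}. What we
add is a product test function that leads to such an inequality at the
critical load. Our lower bound uses the one-jump and two-jump scenarios
of \cite{BM}, in the spirit of the blocking arguments of
\cite{Whitt,FK12}, and only shortens their analysis.

Section \ref{SEC-RESULT} states the theorem and explains the choice of
test function. Sections \ref{SEC-LB} and \ref{SEC-UB} prove the lower and
upper bounds.

\section{The main result and its intuition}
\label{SEC-RESULT}

Two servers of unit speed process jobs in order of arrival. Job $n\ge0$
has size $V_n$ and arrives at time $A_n:=T_1+\dots+T_n$. The sequences
$(V_n:n\ge0)$ and $(T_n:n\ge1)$ are independent of each other, and consist
of i.i.d.\ copies of non-negative variables $V$ and $T$. Throughout,
$\rho=1$, and the unit of time is chosen so that $\E V=\E T=1$. The
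hypotheses are those of \cite{BM}.

\begin{assumption}\label{AS-V}
$\bar B(x):=\Pr\{V>x\}=x^{-\alpha}L(x)$, where $\alpha>1$ and $L$ is
slowly varying.
\end{assumption}

\begin{assumption}\label{AS-T}
$\Pr\{T>x\}=o(\bar B(x))$ as $x\to\infty$.
\end{assumption}

Let $W_n^{(1)}\le W_n^{(2)}$ be the workloads that job $n$ finds at the
two servers, so that $W_n^{(1)}$ is its waiting time. They obey the
Kiefer--Wolfowitz recursion
\begin{equation}\label{KW}
\begin{aligned}
  W_{n+1}^{(1)}&=\bigl(W_n^{(1)}+V_n-T_{n+1}\bigr)^+\wedge
                 \bigl(W_n^{(2)}-T_{n+1}\bigr)^+,\\
  W_{n+1}^{(2)}&=\bigl(W_n^{(1)}+V_n-T_{n+1}\bigr)^+\vee
                 \bigl(W_n^{(2)}-T_{n+1}\bigr)^+.
\end{aligned}
\end{equation}
Because $\rho<2$, the workloads of an initially empty queue converge in
distribution to a finite random vector \cite{KW55}, which we denote by
\[
  (U,M):=\bigl(W_\infty^{(1)},W_\infty^{(2)}\bigr).
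\]
Its law is invariant under \eqref{KW}, since the recursion is continuous
in the workloads. We write $u(b)=\Theta(v(b))$ if $u(b)/v(b)$ stays
between two positive constants for all large $b$.

\begin{theorem}[Blanchet and Murthy \cite{BM}]\label{THM}
Let $\rho=1$, and let Assumptions \ref{AS-V} and \ref{AS-T} hold.
\begin{itemize}
\item[(a)] If $\alpha>2$, then
$\Pr\{W_\infty^{(1)}>b\}=\Theta\bigl(b^2\bar B(b^2)+b^2\bar B^2(b)\bigr)$.
\item[(b)] If $1<\alpha<2$ and $\bar B(x)\sim cx^{-\alpha}$ for some
$c>0$, then
$\Pr\{W_\infty^{(1)}>b\}=\Theta\bigl(b^\alpha\bar B(b^\alpha)\bigr)$.
\end{itemize}
\end{theorem}

\subsection{Classical results used in the proof}
Besides the existence of $(U,M)$ and the law of large numbers, we use two
textbook facts.

The first is Karamata's theorem \cite[Section VIII.9]{Feller}: if $h>0$
is regularly varying with index $-\beta<-1$, then
$\int_x^\infty h(t)\,dt\sim xh(x)/(\beta-1)$. In particular,
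\[
  H(x):=\E(V-x)^+=\int_x^\infty\bar B(t)\,dt\sim\frac{x\bar B(x)}{\alpha-1}
\]
is regularly varying with index $1-\alpha$. Set
\[
  \gamma:=\alpha\wedge2,\qquad g(b):=H(b^\gamma)+H^2(b).
\]
Both $H$ and $g$ are positive, non-increasing and regularly varying. In
case (b), the term $H(b^\alpha)=\Theta(b^{-\alpha(\alpha-1)})$ dominates
$H^2(b)=\Theta(b^{-2(\alpha-1)})$. In both cases, therefore, Theorem
\ref{THM} asserts that
\begin{equation}\label{GOAL}
  \Pr\{U>b\}=\Theta(g(b)).
\end{equation}

The second fact, needed only for the lower bound, is the central limit
theorem in its normal and stable forms \cite[Section XVII.5]{Feller}. Let
$S_n$ be a sum of $n$ independent copies of a mean-zero variable $X$. If
$0<\E X^2<\infty$, then $n^{-1/2}S_n$ converges in distribution to a
non-degenerate normal law. If $\Pr\{X>x\}\sim cx^{-\alpha}$ and
$\Pr\{X<-x\}=o(x^{-\alpha})$ with $c>0$ and $1<\alpha<2$, then
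$n^{-1/\alpha}S_n$ converges in distribution to an $\alpha$-stable law
whose support is unbounded above. From now on,
\[
  X:=V-T,\qquad S_n:=V_0+\dots+V_{n-1}-A_n,
\]
where $V$, $T$ and $(U,M)$ are independent. Then $X$ is non-degenerate
and $\E X=0$. Moreover, $\Pr\{X<-x\}\le\Pr\{T>x\}=o(\bar B(x))$, and
$\Pr\{X>x\}\sim\bar B(x)$ because
$\bar B(x+t)\Pr\{T\le t\}\le\Pr\{X>x\}\le\bar B(x)$ for every $t$. Thus
$\E X^2<\infty$ in case (a), and in both cases
\begin{equation}\label{CLT}
  \liminf_{n\to\infty}\Pr\{S_n>n^{1/\gamma}\}>0 .
\end{equation}

\subsection{Intuitive discussion of the proof}
This subsection is motivation only. As explained in \cite{BM}, the two
terms of $g$ correspond to two causes of a long delay. Either both
servers hold jobs with residual size of order $b$, which has probability
about $H^2(b)$; or one server is blocked for a time of order $b^\gamma$,
which has probability about $H(b^\gamma)$ and lets the other workload
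reach $b$ by ordinary fluctuations.

To exclude other causes, note that away from zero one step of \eqref{KW}
adds the centred variable $X$ to $U$, subtracts $T$ from $M$, and sorts
the results. A symmetric test function is unaffected by the sorting. Take
$f(U)f(M)$, where $f$ vanishes up to a level of order $b$, bends
gradually to slope one, and is capped at a height $N$. While
$b\ll U\le M\le N$, the decrease of $M$ lowers the product by an amount
of order at least $b$ per step. Since $X$ is centred, the product gains on
average only through the bend of $f$. This gain is $O(Nb^{1-\gamma})$ when
$U>b$, and it requires a big job when $U\le b$. In steady state gains and
losses balance. If $N$ is a small multiple of $b^\gamma$, the balance
bounds $\Pr\{U>4b\}$ by a small multiple of $\Pr\{U>b\}$, a big-job term,
and $\Pr\{M>N\}$. The last two depend only on the tail of $M$, which the
same argument provides when applied to $f(U)+f(M)$.

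\section{Proof of lower bound}
\label{SEC-LB}

We begin with the easier half of \eqref{GOAL}.

\begin{proposition}\label{PROP-LB}
In both cases of Theorem \ref{THM}, $g(b)=O(\Pr\{U>b\})$.
\end{proposition}

\begin{proof}
Give $(W_0^{(1)},W_0^{(2)})$ the law of $(U,M)$, independently of the job
sizes and interarrival times, so that the queue is stationary. Put
$u_n:=W_n^{(1)}+A_n$ and $m_n:=W_n^{(2)}+A_n$. Dropping the positive parts
in \eqref{KW} gives $m_{n+1}\ge V_n\vee m_n$ and
$u_{n+1}\ge(u_n+V_n)\wedge m_n$. By induction,
\begin{equation}\label{PATH}
  m_n\ge\max\{m_0,V_0,\dots,V_{n-1}\},\qquad
  u_n\ge m_0\wedge(V_0+\dots+V_{n-1}).
\end{equation}
Let $D_n:=\{\max_{0\le k<n}V_k>3n,\ A_n\le2n\}$. Since $n\bar B(3n)\to0$
and $\Pr\{A_n\le2n\}\to1$,
\[
  \Pr(D_n)=\bigl(1-(1-\bar B(3n))^n\bigr)\Pr\{A_n\le2n\}
  \sim n\bar B(3n)=\Theta(H(n)).
\]
The first inequality in \eqref{PATH} shows that $W_n^{(2)}>n$ on $D_n$.
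Hence $\Pr\{M>n\}\ge\Pr(D_n)$ for every $n$. The second says that
$W_n^{(1)}\ge(W_0^{(2)}-A_n)\wedge S_n$. Consequently, for a constant
$c_1>0$, all large $b$ and all integers $n\ge b$,
\begin{equation}\label{LB}
\begin{aligned}
  \Pr\{U>b\}&\ge\Pr\{M>3n\}\,\Pr\{S_n>b,\ A_n\le2n\}\\
            &\ge c_1H(n)\,\Pr\{S_n>b,\ A_n\le2n\}.
\end{aligned}
\end{equation}

\noindent\textbf{One jump.} Take $n=\lceil b^\gamma\rceil$. By
\eqref{CLT} and $\Pr\{A_n\le2n\}\to1$, the last probability in \eqref{LB}
stays bounded away from zero. So $H(b^\gamma)=O(\Pr\{U>b\})$.

\smallskip
\noindent\textbf{Two jumps.} Take $n=\lceil b\rceil$. The last event in
\eqref{LB} then contains $D_n$, which has probability $\Theta(H(b))$. So
$H^2(b)=O(\Pr\{U>b\})$.
\end{proof}

\section{Proof of upper bound}
\label{SEC-UB}

It remains to establish the reverse estimate.

\begin{proposition}\label{PROP-UB}
In both cases of Theorem \ref{THM}, $\Pr\{U>b\}=O(g(b))$.
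\end{proposition}

Part 1) derives an inequality between the levels $b$ and $4b$ for each of
$M$ and $U$. Part 2) shows how to iterate such an inequality, and Part 3)
does so, first for $M$ and then for $U$.

\subsection*{Part 1) Two inequalities from stationarity}
For $b>0$, let
\[
  \ve(b):=\E\bigl[(X^2/b)\wedge|X|\bigr].
\]

\begin{lemma}\label{LEM-MAIN}
Let $b$ be so large that $\E[T\,I(T\le b)]\ge1/2$, and let $N>0$. Then
\begin{align}
  \Pr\{M>4b\}&\le2\ve(b)\Pr\{M>b\}+2H(b),\label{REC-M}\\
  \Pr\{U>4b\}&\le\frac{4N\ve(b)}{b}\Pr\{U>b\}+\Pr\{M>N\}
     +\frac{4H(b)}{b}\int_{2b}^{2b+N}\!\!\Pr\{M>t\}\,dt.\label{REC-U}
\end{align}
\end{lemma}

\begin{proof}
Define
\[
  \varphi(x):=\begin{cases}
    0, & x\le2b,\\
    (x-2b)^2/(2b), & 2b\le x\le3b,\\
    x-5b/2, & x\ge3b,
  \end{cases}
  \qquad\qquad f(x):=\varphi(x)\wedge N .
\]
The function $f$ is bounded and non-decreasing, and it satisfies
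$f(x^+)=f(x)$ and $0\le f(x)\le(x-2b)^+\wedge N$. By invariance under
\eqref{KW}, the unordered pair $\{f(U+X),f(M-T)\}$ has the same law as
$\{f(U),f(M)\}$. Equate the expected sums of the two pairs, and then
their expected products. After rearranging,
\begin{align}
  \E\bigl[f(M)-f(M-T)\bigr]&=\E\bigl[f(U+X)-f(U)\bigr],\label{SUM}\\
  \E\bigl[f(U+X)\bigl(f(M)-f(M-T)\bigr)\bigr]
     &=\E\bigl[f(M)\bigl(f(U+X)-f(U)\bigr)\bigr].\label{PROD}
\end{align}

For the right-hand sides, we condition on $(U,M)$ and use the bound
\begin{equation}\label{DRIFT}
  \E f(u+X)-f(u)\le H(b)+\ve(b)I(u>b),\qquad u\ge0 .
\end{equation}
To verify it, suppose first that $u\le b$. Then $f(u+X)\le(V-b)^+$, which
has mean $H(b)$. If $f(u)=N$, the left side of \eqref{DRIFT} is at most
zero. In the remaining case, $u>b$ and $f(u)=\varphi(u)$. Since
$\varphi'$ takes values in $[0,1]$ and is Lipschitz with constant $1/b$,
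\[
  f(u+X)-f(u)\le\varphi(u+X)-\varphi(u)
  \le\varphi'(u)X+\bigl((X^2/b)\wedge|X|\bigr),
\]
and \eqref{DRIFT} follows from $\E X=0$.

On the left-hand sides, both integrands are non-negative. On the event
$\{4b<M\le N,\ T\le b\}$ we have $f(M)-f(M-T)=T$, because $f$ has slope
one on $[3b,N]$. If in addition $U>4b$, then $f(U+X)\ge f(3b)=b/2$. As $T$
is independent of $(U,M)$ and $\E[T\,I(T\le b)]\ge1/2$, identities
\eqref{SUM} and \eqref{PROD} give
\begin{align*}
  \frac12\,\Pr\{4b<M\le N\}&\le H(b)+\ve(b)\Pr\{U>b\},\\
  \frac b4\,\Pr\{U>4b,\ M\le N\}&\le H(b)\,\E f(M)+N\ve(b)\Pr\{U>b\}.
\end{align*}
Letting $N\to\infty$ in the first line and using $U\le M$, we obtain
\eqref{REC-M}. The second line implies \eqref{REC-U}, since
$\E f(M)\le\E[(M-2b)^+\wedge N]=\int_{2b}^{2b+N}\Pr\{M>t\}\,dt$.
\end{proof}

\subsection*{Part 2) An iteration lemma}
The first term on the right of \eqref{REC-M} or \eqref{REC-U} can be
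discarded once its coefficient is small enough.

\begin{lemma}\label{LEM-ITER}
Let $h$ be positive, non-increasing and regularly varying. There is a
number $\eta_h>0$, depending only on $h$, with the following property. If
$p:(0,\infty)\to[0,1]$ satisfies $p(4b)\le\eta_h\,p(b)+O(h(b))$ as
$b\to\infty$, then $p(b)=O(h(b))$.
\end{lemma}

\begin{proof}
Choose $K$ with $h(b)\le Kh(4b)$ for all large $b$, and let
$\eta_h:=1/(2K)$. For suitable $C$ and $b_0$, the ratio $r:=p/h$ satisfies
$r(4b)\le r(b)/2+C$ for $b\ge b_0$. The bound $r\le\max\{2C,1/h(4b_0)\}$
holds on $[b_0,4b_0]$, and hence by induction on every interval
$[4^kb_0,4^{k+1}b_0]$, $k\ge0$.
\end{proof}

\subsection*{Part 3) Estimation of the two tails}
The assumptions on the tails of $V$ and $T$ enter the upper bound only at
this point.

\begin{proof}[Proof of Proposition \ref{PROP-UB}]
There is a constant $C_0>0$ such that
\begin{equation}\label{EPS}
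  \ve(b)\le C_0\,b^{1-\gamma},\qquad b>0 .
\end{equation}
In case (a), take $C_0=\E X^2$. In case (b), $\Pr\{|X|>x\}$ is at most a
constant times $x^{-\alpha}$ for all $x>0$, and \eqref{EPS} follows from
\[
  \ve(b)=\frac2b\int_0^bx\,\Pr\{|X|>x\}\,dx+\int_b^\infty\Pr\{|X|>x\}\,dx .
\]
In particular $\ve(b)\to0$. So \eqref{REC-M} and Lemma \ref{LEM-ITER},
with $h=H$, yield
\begin{equation}\label{TAIL-M}
  \Pr\{M>b\}=O(H(b)).
\end{equation}

Now fix $\delta:=\eta_g/(4C_0)$ and take $N=\delta b^\gamma$ in
\eqref{REC-U}. By \eqref{EPS}, \eqref{TAIL-M} and the regular variation of
$H$,
\[
  \Pr\{U>4b\}\le\eta_g\Pr\{U>b\}+O\bigl(H(b^\gamma)\bigr)
  +O\left(\frac{H(b)}{b}\int_{2b}^{2b+N}H(t)\,dt\right).
\]
In case (a), the integral is at most $\int_b^\infty H(t)\,dt=O(bH(b))$ by
Karamata's theorem, so the last term is $O(H^2(b))$. In case (b), the
integral is at most $\int_0^NH(t)\,dt=O(N^{2-\alpha})$, so the last term is
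\[
  O\bigl(b^{-\alpha}\,b^{\alpha(2-\alpha)}\bigr)
  =O\bigl(b^{-\alpha(\alpha-1)}\bigr)=O\bigl(H(b^\alpha)\bigr).
\]
Either way, $\Pr\{U>4b\}\le\eta_g\Pr\{U>b\}+O(g(b))$, and Lemma
\ref{LEM-ITER} with $h=g$ completes the proof.
\end{proof}

Propositions \ref{PROP-LB} and \ref{PROP-UB} give \eqref{GOAL}, and
Theorem \ref{THM} is proved.

\end{document}
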